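\documentclass[letterpaper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Optimal Dirichlet polynomials and the Fej\'er kernel]{The Fej\'er kernel and optimal Dirichlet polynomials for the Nyman-Beurling criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bettin, Conrey and Farmer on the constant in the Nyman-Beurling-B\'aez-Duarte criterion. The mean square is evaluated on the critical line itself, where one application of the Cauchy-Schwarz inequality gives the sharp upper bound. The proof also relaxes their hypothesis on $\sum_{|\Im(\rho)|\le T}|\zeta'(\rho)|^{-2}$ from $O(T^{3/2-\delta})$ to $O(T^{2-\delta})$.
\end{abstract}

\maketitle

\section{Introduction}
Let
\[
d_N^2=\inf_{A_N}\frac1{2\pi}\int_{-\infty}^\infty|1-\zeta A_N(1/2+it)|^2\frac{dt}{\frac14+t^2},
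\]
where $A_N$ runs through the Dirichlet polynomials $\sum_{n\le N}a_nn^{-s}$. By the criterion of Nyman and Beurling, in the form due to B\'aez-Duarte~\cite{Bae}, the Riemann hypothesis is equivalent to $d_N\to0$.

The known bounds for $d_N$ are far apart. Under the Riemann hypothesis, Balazard and de Roton~\cite{BR} obtained
\[
d_N^2\ll_\varepsilon(\log\log N)^{\frac52+\varepsilon}(\log N)^{-\frac12}.
\]
In the other direction, Burnol~\cite{Bur02}, refining a result of B\'aez-Duarte, Balazard, Landreau and Saias~\cite{BBLS}, proved that
\[
\liminf_{N\to\infty}d_N^2\log N\ge\sum_{\Re(\rho)=1/2}\frac{m(\rho)^2}{|\rho|^2},
\]
where $\rho$ runs through distinct zeros of $\zeta$ and $m(\rho)$ is the multiplicity. If the Riemann hypothesis holds and the zeros are simple, the right-hand side is
\begin{equation}\label{const}
\sum_\rho\frac1{|\rho|^2}=2+\gamma-\log4\pi
\end{equation}
(see~\cite[Ch.~12]{Dav}). Bettin, Conrey and Farmer~\cite{BCF} showed, conditionally, that this constant is attained by the mollifier of Selberg and Levinson,
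\[
V_N(s):=\sum_{n\le N}\Big(1-\frac{\log n}{\log N}\Big)\frac{\mu(n)}{n^s}.
\]
In this note we give a simpler proof of their result, under a weaker hypothesis.

\begin{theorem}\label{tr}
Suppose that the Riemann hypothesis holds, that the zeros of $\zeta$ are simple, and that for some $\delta>0$
\begin{equation}\label{cond}
\sum_{|\Im(\rho)|\le T}\frac1{|\zeta'(\rho)|^2}\ll T^{2-\delta}.
\end{equation}
Then, as $N\to\infty$,
\[
\frac1{2\pi}\int_{-\infty}^\infty|1-\zeta V_N(1/2+it)|^2\frac{dt}{\frac14+t^2}\sim\frac{2+\gamma-\log4\pi}{\log N}.
\]
\end{theorem}

Theorem~1 of~\cite{BCF} is the same statement with $T^{3/2-\delta}$ in~\eqref{cond}, the simplicity of the zeros being implicit in that bound. The true order of the sum is conjectured to be $T$, by Gonek and by Hughes, Keating and O'Connell~\cite{HKO}. The computation in~\cite{BCF} also displays an error term $O(1/\log^2N)$. This is not part of the theorem stated there, and we do not pursue it.

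The proof in~\cite{BCF} rests on an explicit formula for $V_N$ whose terms are singular at the zeros. The mean square is therefore moved off the critical line, two copies of the formula are multiplied out, the products are estimated, and the main term is collected from double poles by a further shift of the contour. We start from their contour integral for $V_N$, but with $N^w-1$ in place of $N^w$. This leaves its value unchanged and gives, on the critical line,
\begin{equation}\label{idea}
(\zeta V_N(s)-1)\log N=\sum_\rho\frac{\zeta(s)}{s-\rho}\cdot\frac{N^{\rho-s}-1}{\zeta'(\rho)(s-\rho)}+O(|\zeta(s)|).
\end{equation}
Now no term is singular, and the squared modulus of the second factor is a multiple of the Fej\'er kernel centred at $\rho$. We separate the two factors by the Cauchy-Schwarz inequality. In the limit this loses nothing, because the kernels concentrate at the zeros, and at a zero all but one of the first factors vanish. The matching lower bound comes from integrating only near the zeros.

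Expansions in the functions $\zeta(s)/(s-\rho)$ were studied by Burnol~\cite{Bur04}, and the idea that each zero contributes separately to the constant is already present in~\cite{BBLS,Bur02}. We use no result from these papers or from~\cite{BCF}.

The problem has a model in which $\zeta$ is replaced by a polynomial and the critical line by the unit circle. It goes back to Grenander and Rosenblatt~\cite{GR} (see~\cite[\S2]{Bur02}). Our method also gives the corresponding result, which is Theorem~2 of~\cite{BCF}.

\begin{theorem}\label{tp}
Let $P$ be a non-constant polynomial with simple zeros, none of them in $|z|<1$. Write $1/P(z)=\sum_{n\ge0}a_nz^n$ near $0$, and put
\[
W_N(z):=\sum_{n=0}^N\Big(1-\frac nN\Big)a_nz^n.
\]
Then
\[
\lim_{N\to\infty}\frac N{2\pi}\int_0^{2\pi}|1-PW_N(e^{i\theta})|^2\,d\theta=\#\{\rho:P(\rho)=0,\ |\rho|=1\}.
\]
\end{theorem}

We treat this case first, as an illustration; Section~\ref{sz} does not depend on it. With finitely many zeros it is enough to look at one zero at a time. The Cauchy-Schwarz inequality is needed only for $\zeta$, to control all the zeros at once.

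\section{Polynomials}
\begin{lemma}\label{lp}
With $P$ as in Theorem~\ref{tp} and $\rho$ running through its zeros,
\[
N(1-PW_N(z))=z\sum_\rho\frac{P(z)}{z-\rho}\cdot\frac{(z/\rho)^N-1}{P'(\rho)(z-\rho)}.
\]
\end{lemma}
\begin{proof}
Expanding the partial fractions of $1/P$ in geometric series, we find
\[
\frac1{P(z)}-\sum_{n<k}a_nz^n=\sum_\rho\frac{(z/\rho)^k}{P'(\rho)(z-\rho)}.
\]
Multiply by $P(z)$ and sum over $1\le k\le N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tp}]
Choose disjoint arcs of the unit circle centred at the zeros with $|\rho|=1$. On the circle, every term in Lemma~\ref{lp} is bounded independently of $N$, except for a term with $|\rho|=1$ on its own arc. The squared modulus of such a term, divided by $N$, is
\[
\Big|\frac{P(z)}{P'(\rho)(z-\rho)}\Big|^2\cdot\frac1N\Big|\frac{(z/\rho)^N-1}{z/\rho-1}\Big|^2.
\]
The first factor is continuous and equals $1$ at $\rho$, and the second is the Fej\'er kernel centred at $\rho$. By Fej\'er's theorem and the triangle inequality in $L^2$, each arc contributes $1$ to the limit. The rest of the circle contributes $0$.
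\end{proof}

\section{The Riemann zeta-function}\label{sz}
Throughout this section we assume the hypotheses of Theorem~\ref{tr}. We write $s=\frac12+it$ with $t$ real, and $\rho=\frac12+it_\rho$ for the non-trivial zeros. Implied constants are independent of $N\ge2$ and $t$, and also of $\rho$ unless indicated.

We need three textbook estimates. The first two are consequences of the Riemann hypothesis and hold for each fixed $\varepsilon>0$.
\begin{itemize}
\item[(a)] The Lindel\"of bound $|\zeta(s)|+|\zeta'(s)|\ll|s|^\varepsilon$ (see~\cite[\S14.2]{Tit}; for $\zeta'$, use Cauchy's estimate in a thin strip about the critical line).
\item[(b)] There are $T_k\to\infty$ such that $1/\zeta(\sigma\pm iT_k)\ll T_k^\varepsilon$ uniformly for $-1\le\sigma\le2$ (see~\cite[\S14.16]{Tit} and~\cite[Lemma~3]{Ng}).
\item[(c)] $\sum_\rho(1+(t-t_\rho)^2)^{-1}\ll\log(|t|+2)$ (see~\cite[Ch.~15]{Dav}).
\end{itemize}
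Fix $0<\eta<\min(\delta,1)$. Then
\begin{equation}\label{conv}
\sum_\rho\frac{|\rho|^{\eta-2}}{|\zeta'(\rho)|^2}<\infty
\qquad\text{and}\qquad
\sum_\rho\frac{|\rho|^{-2}}{|\zeta'(\rho)|}<\infty.
\end{equation}
The first assertion follows from~\eqref{cond} by dyadic summation, and the second from the first and~\eqref{const}, since $x\le1+x^2$.

Put
\[
f_\rho(t):=\frac{\zeta(s)}{s(s-\rho)},\qquad
g_{\rho,N}(t):=f_\rho(t)\,\frac{N^{\rho-s}-1}{\zeta'(\rho)(s-\rho)},
\]
both extended by continuity to $t=t_\rho$. By~\eqref{conv}, the series
\[
S_N(t):=\sum_\rho g_{\rho,N}(t)
\]
converges absolutely. Our first lemma is the formula~\eqref{idea}.

\begin{lemma}\label{l1}
If $\zeta(s)\ne0$, then
\[
\frac{\zeta V_N(s)-1}{s}\log N=S_N(t)+O\Big(\Big|\frac{\zeta(s)}s\Big|\Big).
\]
\end{lemma}
\begin{proof}
For $c,y>0$, the integral $\frac1{2\pi i}\int y^ww^{-2}\,dw$ along $\Re(w)=c$ equals $\max(\log y,0)$. Expanding $1/\zeta(z)$ in its Dirichlet series and applying this with $y=N/n$ and $y=1/n$, we get
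\[
V_N(s)\log N=\frac1{2\pi i}\int_{2-i\infty}^{2+i\infty}\frac{N^{z-s}-1}{\zeta(z)(z-s)^2}\,dz.
\]
Move the path to $\Re(z)=-1$, crossing at the heights $\pm T_k$. For fixed $s$ and $N$, the horizontal integrals tend to $0$ by~(b). On the new line $|N^{z-s}-1|\le2$, and $1/\zeta(z)$ is bounded by the functional equation, so the integral there is $O(1)$. The poles crossed are simple and lie at $z=s$ and at the zeros $\rho$. Hence
\[
V_N(s)\log N=\frac{\log N}{\zeta(s)}+\sum_\rho\frac{N^{\rho-s}-1}{\zeta'(\rho)(s-\rho)^2}+O(1),
\]
and it remains to multiply by $\zeta(s)/s$.
\end{proof}

\begin{lemma}\label{l2}
The function $F(t):=\sum_\rho|f_\rho(t)|^2$ is continuous, and
\[
F(t)\ll|s|^{\eta-2},\qquad F(t_\rho)=|f_\rho(t_\rho)|^2=\frac{|\zeta'(\rho)|^2}{|\rho|^2}.
\]
\end{lemma}
\begin{proof}
We have
\[
|f_\rho(t)|^2\ll\frac{|s|^{\eta/2-2}}{1+(t-t_\rho)^2}.
\]
This follows from~(a), directly if $|t-t_\rho|\ge1$, and by writing $\zeta(s)=\int_\rho^s\zeta'(z)\,dz$ otherwise. So the series converges locally uniformly, and~(c) gives the bound for $F$. Finally, $f_\rho(t_\rho)=\zeta'(\rho)/\rho$, while $f_{\rho'}(t_\rho)=0$ for $\rho'\ne\rho$.
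\end{proof}

\begin{proof}[Proof of Theorem~\ref{tr}]
By~(a), the error term in Lemma~\ref{l1} has bounded norm in $L^2(\mathbb R)$. In view of the triangle inequality and~\eqref{const}, it is therefore enough to show that
\[
I_N:=\frac1{2\pi\log N}\int_{-\infty}^\infty|S_N(t)|^2\,dt\longrightarrow\sum_\rho\frac1{|\rho|^2}.
\]
The Fej\'er kernel
\[
K_N(u):=\frac1{2\pi\log N}\Big|\frac{N^{iu}-1}u\Big|^2
\]
has integral $1$ and satisfies $0\le K_N(u)\le1/(u^2\log N)$. Thus, for any bounded measurable function $h$ that is continuous at $t_\rho$,
\begin{equation}\label{fejer}
\lim_{N\to\infty}\int_{-\infty}^\infty h(t)K_N(t-t_\rho)\,dt=h(t_\rho).
\end{equation}

For the upper bound, apply the Cauchy-Schwarz inequality to the series $S_N(t)$ and integrate. This gives
\begin{equation}\label{cs}
I_N\le\sum_\rho\frac1{|\zeta'(\rho)|^2}\int_{-\infty}^\infty F(t)K_N(t-t_\rho)\,dt.
\end{equation}
By~\eqref{fejer} and Lemma~\ref{l2}, the term indexed by $\rho$ tends to $1/|\rho|^2$. Moreover, the integral in~\eqref{cs} is $O(|\rho|^{\eta-2})$. Indeed, where $|s|\ge|\rho|/2$ we have $F(t)\ll|\rho|^{\eta-2}$, and $K_N$ has integral $1$. Elsewhere $|t-t_\rho|>|\rho|/2$, so $K_N(t-t_\rho)\ll|\rho|^{-2}$, and $F$ is integrable. By~\eqref{conv} and dominated convergence,
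\[
\limsup_{N\to\infty}I_N\le\sum_\rho\frac1{|\rho|^2}.
\]

For the lower bound, choose disjoint compact intervals $J_\rho$ of positive length, centred at the points $t_\rho$ and independent of $N$. By~\eqref{fejer},
\[
\frac1{2\pi\log N}\int_{J_\rho}|g_{\rho,N}(t)|^2\,dt=\int_{J_\rho}\frac{|f_\rho(t)|^2}{|\zeta'(\rho)|^2}K_N(t-t_\rho)\,dt\longrightarrow\frac1{|\rho|^2}.
\]
For $t\in J_\rho$ and $\rho'\ne\rho$ we have $|s-\rho'|\gg_\rho|\rho'|$, and so $g_{\rho',N}(t)\ll_\rho|\rho'|^{-2}/|\zeta'(\rho')|$. Hence $S_N=g_{\rho,N}+O_\rho(1)$ on $J_\rho$, by~\eqref{conv}. By the triangle inequality in $L^2(J_\rho)$, the limit above is unchanged when $g_{\rho,N}$ is replaced by $S_N$. Summing over any finite set of zeros, and then letting the set grow, we obtain
\[
\liminf_{N\to\infty}I_N\ge\sum_\rho\frac1{|\rho|^2}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bae} L. B\'aez-Duarte, \emph{A strengthening of the Nyman-Beurling criterion for the Riemann hypothesis}, Atti Accad. Naz. Lincei Rend. Lincei (9) Mat. Appl. \textbf{14} (2003), 5--11.

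\bibitem{BBLS} L. B\'aez-Duarte, M. Balazard, B. Landreau and E. Saias, \emph{Notes sur la fonction $\zeta$ de Riemann, 3}, Adv. Math. \textbf{149} (2000), 130--144.

\bibitem{BR} M. Balazard and A. de Roton, \emph{Sur un crit\`ere de B\'aez-Duarte pour l'hypoth\`ese de Riemann}, Int. J. Number Theory \textbf{6} (2010), 883--903.

\bibitem{BCF} S. Bettin, J. B. Conrey and D. W. Farmer, \emph{An optimal choice of Dirichlet polynomials for the Nyman-Beurling criterion}, Proc. Steklov Inst. Math. \textbf{280} (2013), suppl.~2, S30--S36; arXiv:1211.5191.

\bibitem{Bur02} J.-F. Burnol, \emph{A lower bound in an approximation problem involving the zeros of the Riemann zeta function}, Adv. Math. \textbf{170} (2002), 56--70.

\bibitem{Bur04} J.-F. Burnol, \emph{Two complete and minimal systems associated with the zeros of the Riemann zeta function}, J. Th\'eor. Nombres Bordeaux \textbf{16} (2004), 65--94.

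\bibitem{Dav} H. Davenport, \emph{Multiplicative number theory}, 3rd ed., Springer, New York, 2000.

\bibitem{GR} U. Grenander and M. Rosenblatt, \emph{An extension of a theorem of G.~Szeg\H{o} and its application to the study of stochastic processes}, Trans. Amer. Math. Soc. \textbf{76} (1954), 112--126.

\bibitem{HKO} C. P. Hughes, J. P. Keating and N. O'Connell, \emph{Random matrix theory and the derivative of the Riemann zeta function}, Proc. R. Soc. Lond. A \textbf{456} (2000), 2611--2627.

\bibitem{Ng} N. Ng, \emph{The distribution of the summatory function of the M\"obius function}, Proc. London Math. Soc. (3) \textbf{89} (2004), 361--389; arXiv:math/0310381.

\bibitem{Tit} E. C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed., revised by D.~R. Heath-Brown, Oxford University Press, 1986.

\end{thebibliography}

\end{document}
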